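\documentclass[12pt,a4paper]{article}
\usepackage[height=23.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\HK}{\mathsf{H\hspace{-0.22em}K}}
\newcommand{\D}{\mathsf D}
\newcommand{\ET}{\mathscr{E\!T}}
\newcommand{\cone}{\mathfrak C_\Omega}
\newcommand{\dc}{\mathsf d_{\mathfrak C}}
\newcommand{\Wc}{\mathsf W_{\mathfrak C}}
\newcommand{\tip}{\mathfrak o}
\newcommand{\cost}{\mathscr C}
\newcommand{\FB}{F_{\mathrm B}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
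\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Transport and reaction via finitely many mass points:\\
an elementary proof of the dynamical formula\\
for the Hellinger--Kantorovich distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Liero, Mielke, and Savar\'e showed that the distance generated by transport
and reaction on the finite nonnegative measures over a compact convex set
$\Omega\subset\R^d$ is given by a transport problem on the cone over $\Omega$.
They also showed that it is complete and induces the weak topology. We give a
short, self-contained proof of the full theorem.

For finitely many mass points, one minimization over matrices yields both a
transport plan and a matching lower bound for the action. The bound is obtained
by testing the continuity equation with a soft minimum of explicit solutions of
a Hamilton--Jacobi equation. The proof uses no superposition principle, no
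mollification or flow, no duality theorem, and no gluing of plans.
\end{abstract}

\section{Introduction}

Many reaction-diffusion equations are gradient flows with respect to an Onsager
operator that has one part for diffusion and one for reaction. The basic example
is
\[
\mathbb K_{\alpha,\beta}(\mu)\xi=-\alpha\Div(\mu\nabla\xi)+\beta\mu\xi ,
\qquad \alpha,\beta>0 .
\]
As in the work of Benamou and Brenier \cite{BB00}, it generates a distance
$\D_{\alpha,\beta}$ by minimization of an action over curves of measures. This
distance was introduced independently in \cite{LMS16,LMS18}, \cite{KMV16}, and
\cite{CPSV18a}. The dilation $x\mapsto\sqrt{\beta/(4\alpha)}\,x$ turns
$\D_{\alpha,\beta}^2$ into $\frac4\beta\D_{1,4}^2$, so it suffices to study
$\D:=\D_{1,4}$.

The main theorem of Liero, Mielke, and Savar\'e \cite[Sect.\,3.3]{LMS16}
identifies $\D$ with the \emph{Hellinger--Kantorovich distance} $\HK$, the least
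Wasserstein distance between lifts of the two measures to the cone over
$\Omega$. It also collects the metric and topological properties of $\HK$. We
restate it as Theorem~\ref{th:main} and prove all of its five parts.

The hard inequality is $\HK\le\D$, because the fields driving a curve of finite
action are only square integrable. We know of two approaches to it. The first
smooths the curve and builds a plan from the characteristics of the smoothed
fields. In \cite[Sect.\,4]{LMS16} this is done with the results of Maniglia
\cite{Man07} and a compactness argument for measures on path space. Chizat,
Peyr\'e, Schmitzer, and Vialard \cite[Thm.\,4.3]{CPSV18b} give a more direct
version for general costs. The superposition principles of \cite{BCF22,AS26}
also start from such a smoothing. The second approach, in
\cite[Sect.\,8.5]{LMS18}, tests the equation with Hamilton--Jacobi subsolutions.
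That step is quick, but it needs a dual formula for $\HK$, which rests on the
duality theory of entropy-transport problems and on the Hopf--Lax semigroup on
the cone. In \cite{LMS16,LMS18} the opposite inequality comes from an extension
of Lisini's superposition theorem \cite{Lis07}, and the triangle inequality for
$\HK$ is proved beforehand by rescaling and gluing plans.

Our argument is closest to the second approach. The point is that its two
prerequisites become calculus exercises if the measures have finite support.
Duality reduces to computing one partial derivative. The Hopf--Lax semigroup is
replaced by the minimum of finitely many functions
\begin{equation}\label{eq:ansatz}
p(s)\cos_{\pi/2}^2|x{-}y|+q(s)\sin_{\pi/2}^2|x{-}y|
\qquad\text{with }\dot p=-p^2,\quad \dot q=-q^2,
\end{equation}
where the index means that the argument is truncated at $\pi/2$. These are
classical solutions of the Hamilton--Jacobi equation, and their soft minimum is
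an admissible test function. The passage to general measures uses only the
triangle inequality for $\D$, which is immediate, and the lower semicontinuity
of $\HK$. The metric properties of $\HK$ are then consequences of $\HK=\D$.

Several ingredients are borrowed. The curves of one mass point, the rescaling of
plans, and the entropy-transport functional with its optimality conditions and
associated plan are from \cite{LMS16,LMS18}. Singular cases of
\eqref{eq:ansatz} occur in \cite[Sect.\,5.2, 5.3]{LMS16}, and for $q(s)=1/s$ one
obtains, up to normalization, the terms of the Hopf--Lax formula of
\cite{LMS18}. Bounding an action by subsolutions is classical, see
\cite{OV00,BeB07} and, for a recent extension, \cite{WR26}. Atomic approximation
is used in \cite{CPSV18b} for the opposite inequality, and \cite{Bre18} treats
balanced duality by elementary means in the discrete case. We obtain driving
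fields by a Hilbert space argument as in \cite[Thm.\,8.3.1]{AGS08}, cf.\
\cite{Fle23}, and the soft minimum is a standard device. Our contribution is the
combination of Propositions~\ref{pr:lower} and~\ref{pr:discrete}, together with
the order of the argument. None of the cited results on $\HK$ or on optimal
transport is used in the proof.

Section~\ref{s:HK} defines the two distances and states the theorem, and
Section~\ref{s:equiv} proves it. Section~\ref{s:cons}, which is not needed for
this, recovers the characterization of absolutely continuous curves and the
entropy-transport formula. We do not revisit the description of all geodesics
given in \cite{LMS16}.

\section{The Hellinger--Kantorovich distance}\label{s:HK}

Throughout, $\Omega\subset\R^d$ is compact and convex, $\M(\Omega)$ is the set of
finite nonnegative Borel measures, and $|\mu|:=\mu(\Omega)$. The weak topology is
the one induced by continuous functions. We recall that on a compact metric
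space the measures of mass at most $M$ form a weakly compact and metrizable set.
For $L\ge0$ we write $\cos_bL:=\cos(\min\{L,b\})$.

\subsection{The dissipation distance}

For a weakly continuous curve $\mu:[0,1]\to\M(\Omega)$ consider the Hilbert space
of Borel fields $(\Xi,\xi):[0,1]\times\Omega\to\R^d\times\R$ with finite
\emph{action}
\[
\|(\Xi,\xi)\|_\mu^2:=\int_0^1\!\!\int_\Omega\big(|\Xi|^2+4\xi^2\big)\dd\mu(s)\dd s ,
\]
and denote its scalar product by $\langle\cdot,\cdot\rangle_\mu$. For test
functions $\Phi\in\mathrm C^1([0,1]\times\R^d)$ put
\[
L_\mu(\Phi):=\int_\Omega\Phi(1,\cdot)\dd\mu(1)-\int_\Omega\Phi(0,\cdot)\dd\mu(0)
-\int_0^1\!\!\int_\Omega\partial_s\Phi\dd\mu(s)\dd s .
\]
We call $(\mu,\Xi,\xi)$ \emph{admissible} if the action is finite and
\begin{equation}\label{eq:CE}
L_\mu(\Phi)=\big\langle(\nabla\Phi,\Phi),(\Xi,\xi)\big\rangle_\mu
\quad\text{for all test functions }\Phi .
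\end{equation}
By the usual cut-off in time, \eqref{eq:CE} is equivalent to
$\partial_s\mu+\Div(\mu\Xi)=4\xi\mu$ in the sense of distributions on
${]0,1[}\times\R^d$, which includes the no-flux condition on $\partial\Omega$.
The distance induced by $\mathbb K_{1,4}$ is
\begin{equation}\label{eq:D}
\D(\mu_0,\mu_1)^2:=\inf\Big\{\|(\Xi,\xi)\|_\mu^2\ \Big|\
(\mu,\Xi,\xi)\text{ admissible},\ \mu(0)=\mu_0,\ \mu(1)=\mu_1\Big\}.
\end{equation}
Time reversal shows that $\D$ is symmetric. If two consecutive curves with
actions $A$ and $B$ are run through in times $\tau$ and $1-\tau$, the result has
action $A/\tau+B/(1{-}\tau)$. The infimum of this over $\tau$ is
$(\sqrt A+\sqrt B)^2$, so $\D$ satisfies the triangle inequality.

\subsection{Lifts and plans on the cone space}

The cone $\cone$ consists of the points $z=[x,r]$ with $x\in\Omega$ and $r\ge0$,
where all points with $r=0$ are identified with the tip $\tip$. It carries the
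distance (see \cite[Sect.\,3.6.2]{BBI01})
\[
\dc(z_0,z_1)^2:=r_0^2+r_1^2-2r_0r_1\cos_\pi|x_0{-}x_1|,\qquad z_j=[x_j,r_j].
\]
Where coordinates of $\tip$ are needed, we use a fixed representative. A finite
measure $\lambda$ on $\cone$ is a \emph{lift} of $\mu\in\M(\Omega)$ if
$\int\phi(x)r^2\dd\lambda=\int\phi\dd\mu$ for all $\phi\in\mathrm C(\Omega)$. The
\emph{cost} of a finite measure $\gamma$ on $\cone\times\cone$ is
$\cost(\gamma):=\int\dc^2\dd\gamma$. The squared Wasserstein distance
$\Wc(\lambda_0,\lambda_1)^2$ is the infimum of $\cost(\gamma)$ over all $\gamma$
with marginals $\lambda_0,\lambda_1$.

\begin{definition}
For $\mu_0,\mu_1\in\M(\Omega)$ let
$\HK(\mu_0,\mu_1):=\inf\{\Wc(\lambda_0,\lambda_1)\mid\lambda_j\text{ is a lift of }\mu_j\}$.
\end{definition}

We call $\gamma$ a \emph{plan} for $(\mu_0,\mu_1)$ if its marginals are lifts of
$\mu_0$ and $\mu_1$. Thus $\HK(\mu_0,\mu_1)^2$ is the infimum of the cost over
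all plans. The theorem of \cite{LMS16} reads as follows.

\begin{theorem}[Properties of $\HK$]\label{th:main}\leavevmode
\begin{itemize}
\item[i)] Every pair $\mu_0,\mu_1\in\M(\Omega)$ has optimal lifts.
\item[ii)] $\HK(\mu_0,\mu_1)^2\le|\mu_0|+|\mu_1|$.
\item[iii)] $\HK$ is a complete and separable metric on $\M(\Omega)$.
\item[iv)] $\HK$ induces the weak topology.
\item[v)] $\HK=\D$. Moreover, the infimum in \eqref{eq:D} is attained by a triple
for which $(\Xi,\xi)$ lies in the $\|\cdot\|_\mu$-closure of the fields
$(\nabla\Phi,\Phi)$.
\end{itemize}
\end{theorem}

The last assertion is the weak form of the constraint $\Xi=\nabla\xi$, under
which the continuity equation becomes $\dot\mu=\mathbb K_{1,4}(\mu)\xi$. We first
settle parts i) and ii), using the compact set
$S:=\{(z_0,z_1)\in\cone\times\cone\mid r_0^2+r_1^2=1\}$.

\begin{lemma}\label{le:compact}
Every pair $(\mu_0,\mu_1)$ has a plan on $S$ with cost
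$\HK(\mu_0,\mu_1)^2\le|\mu_0|+|\mu_1|$. Moreover, $\HK$ is sequentially weakly
lower semicontinuous.
\end{lemma}

\begin{proof}
The sum of the image of $\mu_0$ under $x\mapsto([x,1],\tip)$ and the image of
$\mu_1$ under $x\mapsto(\tip,[x,1])$ is a plan with cost $|\mu_0|+|\mu_1|$.

Given any plan $\gamma$, let $\vartheta:=(r_0^2+r_1^2)^{1/2}$ and push
$\vartheta^2\gamma$ forward under the map
$(z_0,z_1)\mapsto([x_0,r_0/\vartheta],[x_1,r_1/\vartheta])$, defined on
$\{\vartheta>0\}$. The functions $\dc^2$ and $r_j^2\phi(x_j)$ are $2$-homogeneous
in $(r_0,r_1)$. Hence we get a plan on $S$ for the same pair, with the same cost
and with total mass $|\mu_0|+|\mu_1|$. These functions are also continuous on
$S$. So if $\mu_j^n\to\mu_j$ weakly, every sequence of plans on $S$ for
$(\mu_0^n,\mu_1^n)$ has a subsequence converging to a plan for $(\mu_0,\mu_1)$,
and the costs converge along it. For $\mu_j^n=\mu_j$ this gives an optimal plan,
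and in general it gives lower semicontinuity.
\end{proof}

\section{Equivalence to the dynamical formulation}\label{s:equiv}

We show $\D\le\HK$ in Section~\ref{ss:upper}. The reverse inequality is proved
for finitely supported measures in Sections~\ref{ss:lower}
and~\ref{ss:discrete}, and is extended to all measures in
Section~\ref{ss:proof}.

\subsection{Curves induced by transport plans}\label{ss:upper}

\begin{proposition}\label{pr:upper}
For all $\mu_0,\mu_1$ there is an admissible triple joining them whose action is
at most $\HK(\mu_0,\mu_1)^2$ and whose fields lie in the closure of the fields
$(\nabla\Phi,\Phi)$. In particular, $\D\le\HK$.
\end{proposition}

\begin{proof}
For $(z_0,z_1)\in S$ let $\ell:=\min\{|x_0{-}x_1|,\pi\}$. We write a straight
segment in the complex plane in polar coordinates,
\[
w(s):=(1{-}s)r_0+sr_1\mathrm e^{\mathrm i\ell}=R(s)\,\mathrm e^{\mathrm i\ell\rho(s)}
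\quad\text{with }R(s),\rho(s)\in[0,1],
\]
taking $\rho(s)=0$ if $\ell R(s)=0$. Put $X(s):=x_0+\rho(s)(x_1{-}x_0)$, which lies
in $\Omega$ by convexity. Then $[X(j),R(j)]=z_j$ for $j=0,1$. The function $w$
vanishes at most once. At all other times $R$ and $X$ are smooth and
\begin{equation}\label{eq:speed}
\dot R^2+R^2|\dot X|^2=\dot R^2+R^2\ell^2\dot\rho^2=|\dot w|^2=\dc(z_0,z_1)^2 .
\end{equation}
Here the first equality also holds for $\ell=\pi$, since then $w$ is real and
$\dot\rho=0$.

Let $\gamma$ be an optimal plan on $S$ and set $\mu(s):=X(s)_\#(R(s)^2\gamma)$.
For each test function $\Phi$, the map $s\mapsto R(s)^2\Phi(s,X(s))$ is
continuous, and by \eqref{eq:speed} it has a bounded derivative away from the
zero of $w$. Hence $\mu$ is a weakly continuous curve from $\mu_0$ to $\mu_1$, and
\[
L_\mu(\Phi)=\int_0^1\!\!\int_S\Big(R\nabla\Phi(s,X)\cdot R\dot X
+2R\,\Phi(s,X)\,\dot R\Big)\dd\gamma\dd s .
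\]
The Cauchy--Schwarz inequality and \eqref{eq:speed} give
$|L_\mu(\Phi)|\le\cost(\gamma)^{1/2}\|(\nabla\Phi,\Phi)\|_\mu$. By the Riesz
representation theorem there is $(\Xi,\xi)$ in the closure of the fields
$(\nabla\Phi,\Phi)$ that satisfies \eqref{eq:CE} and
$\|(\Xi,\xi)\|_\mu^2\le\cost(\gamma)$.
\end{proof}

\subsection{A lower bound from explicit Hamilton--Jacobi solutions}\label{ss:lower}

\begin{proposition}\label{pr:lower}
Let $\mu_0=\sum_{i=1}^Na_i\delta_{y_i}$ with $N\ge1$, and put
$\chi_i(x):=\cos_{\pi/2}^2|x{-}y_i|$. For all $\mu_1\in\M(\Omega)$ and all
$u_1,\dots,u_N>0$ we have
\[
\D(\mu_0,\mu_1)^2\ \ge\ \sum_ia_i(1-u_i)
+\int_\Omega\Big(1-\max_i\frac{\chi_i}{u_i}\Big)\dd\mu_1 .
\]
\end{proposition}

\begin{proof}
Let $(\mu,\Xi,\xi)$ be an admissible triple from $\mu_0$ to $\mu_1$ with action
$A$. By \eqref{eq:CE} and Young's inequality we have
$L_\mu(\Phi)\le A+\frac14\|(\nabla\Phi,\Phi)\|_\mu^2$ for every test function. With
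$\mathcal H[\Phi]:=\partial_s\Phi+\frac14|\nabla\Phi|^2+\Phi^2$ this reads
\begin{equation}\label{eq:test}
\int_\Omega\Phi(1,\cdot)\dd\mu_1-\int_\Omega\Phi(0,\cdot)\dd\mu_0
\ \le\ A+\int_0^1\!\!\int_\Omega\mathcal H[\Phi]\dd\mu(s)\dd s .
\end{equation}

\textbf{Step 1. Explicit solutions.} The function $\chi_i$ belongs to
$\mathrm C^1(\R^d)$ and satisfies $|\nabla\chi_i|^2=4\chi_i(1{-}\chi_i)$. For
$n\in\mathbb N$ define
\[
\Phi_i:=p_i\chi_i+q\,(1{-}\chi_i)\quad\text{with}\quad
p_i(s):=\frac{u_i-1}{1-s+su_i},\qquad q(s):=\frac n{1+sn}.
\]
Since $\dot p_i=-p_i^2$ and $\dot q=-q^2$, we find
\[
\tfrac14|\nabla\Phi_i|^2+\Phi_i^2=(p_i{-}q)^2\chi_i(1{-}\chi_i)+\Phi_i^2
=p_i^2\chi_i+q^2(1{-}\chi_i)=-\partial_s\Phi_i .
\]
Thus $\mathcal H[\Phi_i]=0$. At the end points we have
\begin{equation}\label{eq:ends}
\Phi_i(0,y_i)=u_i-1\qquad\text{and}\qquad
\Phi_i(1,\cdot)\ge1-\frac{\chi_i}{u_i}-\frac1{n+1}.
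\end{equation}

\textbf{Step 2. The soft minimum.} Let $\Psi:=\min_i\Phi_i$, and for $\kappa>0$ put
\[
\Psi_\kappa:=-\frac1\kappa\log\sum_i\mathrm e^{-\kappa\Phi_i},\qquad
\theta_i:=\frac{\mathrm e^{-\kappa\Phi_i}}{\sum_l\mathrm e^{-\kappa\Phi_l}} .
\]
Then $\Psi_\kappa$ is a test function, and its first derivatives are the convex
combinations of those of the $\Phi_i$ with weights $\theta_i$. The convexity of
$|\cdot|^2$ and Step~1 yield
\[
\mathcal H[\Psi_\kappa]\le\Psi_\kappa^2
+\sum_i\theta_i\big(\partial_s\Phi_i+\tfrac14|\nabla\Phi_i|^2\big)
=\Psi_\kappa^2-\sum_i\theta_i\Phi_i^2 .
\]
Now let $\kappa\to\infty$. We have $0\le\Psi-\Psi_\kappa\le(\log N)/\kappa$, and
$\theta_i\to0$ at every point where $\Phi_i>\Psi$. So the right-hand side stays
bounded and tends to $\Psi^2-\Psi^2=0$ at every point. Inserting $\Psi_\kappa$ in
\eqref{eq:test} and using dominated convergence, we obtain
\[
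A\ge\int_\Omega\Psi(1,\cdot)\dd\mu_1-\sum_ia_i\Psi(0,y_i).
\]
The claim follows from \eqref{eq:ends} by letting $n\to\infty$.
\end{proof}

\subsection{Finitely many mass points}\label{ss:discrete}

It remains to choose the numbers $u_i$ so that the lower bound is the cost of a
plan. Let $\FB(u):=u\log u-u+1\ge0$, with $\FB(0)=1$.

\begin{proposition}\label{pr:discrete}
If $\mu_0$ and $\mu_1$ have finite support, then $\HK(\mu_0,\mu_1)\le\D(\mu_0,\mu_1)$.
\end{proposition}

\begin{proof}
The case $\mu_0=\mu_1=0$ is trivial, so by symmetry we may assume $\mu_0\ne0$.
Write $\mu_0=\sum_ia_i\delta_{y_i}$ and $\mu_1=\sum_kb_k\delta_{y_k'}$ with
$a_i,b_k>0$, and let $c_{ik}:=\cos_{\pi/2}|y_i{-}y_k'|$. On the matrices $\eta$
with $\eta_{ik}\ge0$, and with $\eta_{ik}=0$ whenever $c_{ik}=0$, consider
\begin{gather*}
f(\eta):=\sum_ia_i\FB(u_i)+\sum_kb_k\FB(v_k)-\sum_{c_{ik}>0}\eta_{ik}\log c_{ik}^2,\\
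\text{where}\quad u_i:=\frac1{a_i}\sum_k\eta_{ik}\quad\text{and}\quad
v_k:=\frac1{b_k}\sum_i\eta_{ik}.
\end{gather*}
This function is continuous and coercive, so it has a minimizer $\eta$. For
$c_{ik}>0$ the partial derivative of $f$ with respect to $\eta_{ik}$ is
$\log(u_iv_k/c_{ik}^2)$, understood as the one-sided derivative $-\infty$ if
$u_iv_k=0$. Hence the minimizer satisfies
\begin{equation}\label{eq:opt}
u_iv_k\ge c_{ik}^2\quad\text{for all }i,k,\qquad
u_iv_k=c_{ik}^2>0\quad\text{if }\eta_{ik}>0 .
\end{equation}
By the definition of $u_i$ and $v_k$, the measure
\[
\gamma:=\sum_{\eta_{ik}>0}\eta_{ik}\,\delta_{([y_i,u_i^{-1/2}],\,[y_k',v_k^{-1/2}])}
+\sum_{u_i=0}a_i\,\delta_{([y_i,1],\,\tip)}
+\sum_{v_k=0}b_k\,\delta_{(\tip,\,[y_k',1])}
\]
is a plan for $(\mu_0,\mu_1)$. The equality in \eqref{eq:opt} says that
$r_0r_1\cos_\pi|x_0{-}x_1|=1$ at each atom of the first sum. Therefore
\begin{equation}\label{eq:value}
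\cost(\gamma)=|\mu_0|+|\mu_1|-2\sum_{i,k}\eta_{ik}
=\sum_ia_i(1-u_i)+\sum_kb_k(1-v_k).
\end{equation}
The inequality in \eqref{eq:opt} gives $\max_ic_{ik}^2/(u_i{+}\eps)\le v_k$ for
$\eps>0$. So Proposition~\ref{pr:lower}, applied with the numbers $u_i+\eps$,
yields $\D(\mu_0,\mu_1)^2\ge\cost(\gamma)-\eps|\mu_0|$. Letting $\eps\to0$ we
arrive at $\HK(\mu_0,\mu_1)^2\le\cost(\gamma)\le\D(\mu_0,\mu_1)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{ss:proof}

Parts i) and ii) follow from Lemma~\ref{le:compact}, since the marginals of an
optimal plan are optimal lifts.

\medskip\noindent\emph{Part v).}
For $\eps>0$ choose finitely many points $y_i\in\Omega$ and a continuous partition
of unity $(\psi_i)$ on $\Omega$ with $\psi_i(x)=0$ for $|x{-}y_i|\ge\eps$. Set
\[
Q_\eps\mu:=\sum_i\Big(\int_\Omega\psi_i\dd\mu\Big)\delta_{y_i}.
\]
By uniform continuity of functions in $\mathrm C(\Omega)$, we have
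$Q_\eps\mu\to\mu$ weakly as $\eps\to0$. The images of the measures $\psi_i\mu$
under $x\mapsto([x,1],[y_i,1])$ add up to a plan for $(\mu,Q_\eps\mu)$. Since
$2-2\cos_\pi L\le L^2$, Proposition~\ref{pr:upper} gives
\begin{equation}\label{eq:Q}
\D(\mu,Q_\eps\mu)\le\HK(\mu,Q_\eps\mu)\le\eps\sqrt{|\mu|}.
\end{equation}
We now use, in this order, lower semicontinuity, Proposition~\ref{pr:discrete},
and the triangle inequality for $\D$ together with \eqref{eq:Q}:
\[
\HK(\mu_0,\mu_1)\le\liminf_{\eps\to0}\HK(Q_\eps\mu_0,Q_\eps\mu_1)
\le\liminf_{\eps\to0}\D(Q_\eps\mu_0,Q_\eps\mu_1)\le\D(\mu_0,\mu_1).
\]
Proposition~\ref{pr:upper} provides the opposite inequality and the asserted
minimizer.

\medskip\noindent\emph{Parts iii) and iv).}
By v), $\HK$ is symmetric and satisfies the triangle inequality, and clearly
$\HK(\mu,\mu)=0$. If $\HK(\mu_0,\mu_1)=0$, an optimal plan is concentrated on
$\{z_0=z_1\}$, so that $\mu_0=\mu_1$. Thus $\HK$ is a metric.

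For $\mu,\nu\in\M(\Omega)$ let $a_i:=\int\psi_i\dd\mu$ and $b_i:=\int\psi_i\dd\nu$.
Then $\sum_i\delta_{([y_i,\sqrt{a_i}],[y_i,\sqrt{b_i}])}$ is a plan for
$(Q_\eps\mu,Q_\eps\nu)$, and with \eqref{eq:Q} we get
\[
\HK(\mu,\nu)\le\eps\sqrt{|\mu|}+\eps\sqrt{|\nu|}
+\Big(\sum_i\big(\sqrt{a_i}-\sqrt{b_i}\big)^2\Big)^{1/2}.
\]
The right-hand side is weakly continuous in $\nu$ and equals $2\eps\sqrt{|\mu|}$
at $\nu=\mu$. As $\eps$ is arbitrary, the identity map from the weak topology to
the $\HK$-topology is continuous.

Every plan for $(0,\mu)$ has cost $|\mu|$, so the closed $\HK$-balls around $0$
are the weakly compact sets $\{|\mu|\le M\}$. A continuous bijection from a
compact space onto a metric space is a homeomorphism. Hence these balls are
$\HK$-compact, which proves iii), and the two topologies agree on each of them.
The sets $\{|\mu|<M\}$ are open in both topologies and cover $\M(\Omega)$, so iv)
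follows as well.\qed

\section{Two consequences}\label{s:cons}

\subsection{Absolutely continuous curves}

In \cite[Sect.\,4]{LMS16} the identity $\HK=\D$ is deduced from the following
characterization. We can now argue in the other direction. Recall that
$\mu\in\mathrm{AC}^2$ means $\HK(\mu(s),\mu(t))\le\int_s^tm\dd\tau$ for all $s<t$
and some $m\in\mathrm L^2(0,1)$. The least such $m$ is the metric derivative
$|\dot\mu|_{\HK}$, see \cite[Sect.\,1.1]{AGS08}.

\begin{corollary}
If $(\mu,\Xi,\xi)$ is admissible, then $\mu\in\mathrm{AC}^2$ and
\[
|\dot\mu|_{\HK}(s)^2\le g(s):=\int_\Omega\big(|\Xi|^2+4\xi^2\big)\dd\mu(s)
\quad\text{for a.a.\ }s .
\]
Conversely, every $\mu\in\mathrm{AC}^2$ is part of an admissible triple for which
equality holds.
\end{corollary}

\begin{proof}
Restricting the triple to $[s,t]$ and rescaling time, we get
$\HK(\mu(s),\mu(t))^2\le(t{-}s)\int_s^tg\dd\tau$ from v). Apply this on the
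intervals of a uniform partition of $[s,t]$ and use the triangle inequality. As
the mesh tends to $0$, the piecewise averages of $g$ converge to $g$ in
$\mathrm L^1$, whence $\HK(\mu(s),\mu(t))\le\int_s^t\sqrt g\dd\tau$.

For $\mu\in\mathrm{AC}^2$ put $A:=\int_0^1|\dot\mu|_{\HK}^2\dd s$. Joining the
measures $\mu(k/n)$ by minimizers from v) gives admissible curves $\mu^n$ with
action $n\sum_k\HK(\mu(\frac{k-1}n),\mu(\frac kn))^2\le A$. Thus
$|L_{\mu^n}(\Phi)|\le\sqrt A\,\|(\nabla\Phi,\Phi)\|_{\mu^n}$. By the first part,
$\mu^n\to\mu$ uniformly with respect to $\HK$. So the masses are bounded, and by
iv) the estimate passes to the limit. The Riesz theorem now yields admissible
fields for $\mu$ with $\int_0^1g\dd s\le A$, and the first part forces equality
almost everywhere.
\end{proof}

\subsection{The logarithmic entropy-transport functional}

For $\eta\in\M(\Omega{\times}\Omega)$ with marginals $\eta_j=\varrho_j\mu_j$ let
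\[
\ET(\eta;\mu_0,\mu_1):=\sum_{j=0,1}\int_\Omega\FB(\varrho_j)\dd\mu_j
-\int_{\Omega\times\Omega}\log\cos_{\pi/2}^2|x_0{-}x_1|\dd\eta ,
\]
and let $\ET:=\infty$ if the marginals are not of this form. The function $f$ of
Section~\ref{ss:discrete} is the finitely supported case. The next formula is due
to \cite{LMS18}.

\begin{corollary}
$\HK(\mu_0,\mu_1)^2=\min_\eta\ET(\eta;\mu_0,\mu_1)$.
\end{corollary}

\begin{proof}
If $\ET(\eta;\mu_0,\mu_1)<\infty$, then
$\sigma:=\cos_{\pi/2}|x_0{-}x_1|/\sqrt{\varrho_0(x_0)\varrho_1(x_1)}$ is positive
and finite $\eta$-a.e. We form a plan $\gamma$ as in Section~\ref{ss:discrete}: we
lift $\eta$ to the radii $r_j=\varrho_j(x_j)^{-1/2}$ and couple the part of $\mu_j$
on $\{\varrho_j=0\}$ with the tip. Then
\[
\cost(\gamma)=|\mu_0|+|\mu_1|-2\!\int\!\sigma\dd\eta
\le|\mu_0|+|\mu_1|-2\!\int\!(1+\log\sigma)\dd\eta=\ET(\eta;\mu_0,\mu_1),
\]
which proves ``$\le$''.

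Let $\eta^\eps$ be the minimizer from Proposition~\ref{pr:discrete} for the pair
$(Q_\eps\mu_0,Q_\eps\mu_1)$. It has $\sigma=1$ by \eqref{eq:opt}. So that proof
and v) give $\ET(\eta^\eps;Q_\eps\mu_0,Q_\eps\mu_1)=\HK(Q_\eps\mu_0,Q_\eps\mu_1)^2$,
which tends to $\HK(\mu_0,\mu_1)^2$. By \eqref{eq:value} the masses of the
$\eta^\eps$ are bounded, so a subsequence converges weakly to some $\eta$. The
transport term of $\ET$ has a nonnegative, lower semicontinuous integrand. The
entropy terms are jointly weakly lower semicontinuous in $(\eta_j,\mu_j)$, because
$\FB$ is nonnegative, continuous, convex, and superlinear, see
\cite[Thm.\,2.34]{AFP00}. Hence $\ET(\eta;\mu_0,\mu_1)\le\HK(\mu_0,\mu_1)^2$.
\end{proof}

\end{document}
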